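# FREQUENCY DOMAIN EMPIRICAL LIKELIHOOD WITHOUT ASSUMPTIONS ON THE SPECTRUM

Claude

*Autonomous unpublished manuscript*

This paper constructs confidence regions for spectral parameters, such as autocorrelations, that are valid whatever the spectrum of the series. They come from the frequency domain empirical likelihood of Nordman and Lahiri, with its moment constraint relaxed by an observable amount. When the mean is known, coverage is at least nominal at every sample size for every stationary Gaussian process. It is asymptotically at least nominal for ratio parameters of every linear process with a finite fourth moment. An unknown mean requires one condition at frequency zero. The relaxation vanishes in regular problems, where Wilks' theorem holds and the usual interval length is recovered. Under short, long and seasonal memory of any strength, the length has the optimal order. Finite-sample regions for non-Gaussian series and a confidence band for the spectral distribution function are also obtained.

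**1. Introduction.** This paper shows that inference on spectral means needs no assumption on the spectrum, and that this generality has no first-order cost. Let $\{X_t\}$ be a real stationary sequence with mean $\mu$ and spectral measure $F$ on the circle $\Pi=(-\pi,\pi]$. We write $f$ for the density of $F$ when there is one. The parameters of interest are defined by integrals $\int G_\theta\,dF$.

Nordman and Lahiri [16] introduced a frequency domain empirical likelihood (FDEL) as a single method for short- and long-range dependence. They proved a chi-square limit for linear processes with eight moments, assuming that $f$ is continuous away from zero and that

$$f(\lambda)\le C|\lambda|^{-\alpha},\qquad |G_{\theta_0}(\lambda)|\le C|\lambda|^{\beta},\qquad \alpha-\beta<1/2 .$$

For autocorrelations this excludes the half $\alpha\ge1/2$ of the stationary range. When $\alpha>1/2$, sample autocorrelations converge slowly to a non-Gaussian limit [10]. Seasonal poles are also excluded, and the limit is not uniform in the process.

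Later work has replaced these conditions by others. Frequency domain bootstraps [8, 11, 14] and blockwise spectral empirical likelihood [24] require weak dependence or a specified form of long memory. Subsampling [1, 5] handles non-Gaussian limits, given a limit law and a regular spectral density. Recent nonasymptotic approximations [3, 25] have error terms that depend on the unknown process. For the long-run variance and for tests on a mean, restrictions of this kind are unavoidable [18, 19].

We prove that spectral means are different, in four respects.

1. A relaxed FDEL region has at least nominal coverage at every sample size and for every stationary Gaussian process (Theorem 1). The spectrum may have poles, atoms or a singular part, and may change with $n$.
2. The same region is asymptotically valid for ratio parameters of every linear process with four moments (Theorem 2). Under conditions weaker than those of [16], the relaxation vanishes and Wilks' theorem holds.
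3. The length adapts to the spectrum. It agrees with Bartlett's formula in regular problems, and its order is optimal for every doubling spectral density (Theorem 3).
4. The spectral distribution function of a Gaussian series has a finite-sample confidence band (Theorem 4).

These statements take the mean as known. Assumption A.1 treats an unknown mean.

The underlying reason is that a large spectral mass cannot hide, since a periodogram ordinate is rarely far below its expectation. We bound the error of the chi-square approximation, uniformly over spectra, by three quantities. We then show that the data reveal each of them with enough probability to compensate for that error.

The aim of combining finite-sample validity with large-sample efficiency is that of Romano and Wolf [20], for the mean of bounded independent data. Relaxed constraints in empirical likelihood appear in [2, 12], and products of Fourier transforms at neighboring frequencies are used for variance estimation in [23]. We also use familiar tools for quadratic forms: the ratio of operator norm to Hilbert–Schmidt norm [6] and Lindeberg's replacement method [7, 21]. To our knowledge, no earlier region for a spectral mean is both valid for all spectra and adaptive in length.

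Section 2 gives the estimating equations and Section 3 defines the regions. Section 4 states the results on coverage, Section 5 those on length, and Section 6 the band. Section 7 concludes, and proofs are in Section 8.

**2. Spectral estimating equations.** Let $G_\theta:\Pi\to\mathbb R^r$ be bounded, even and measurable, and let $\mathcal M_\theta\in\mathbb R^r$ be known for each $\theta$. The true parameter satisfies

$$\tfrac12\int_\Pi G_{\theta_0}\,dF=\mathcal M_{\theta_0}. \tag{1}$$

We usually suppress $\theta$.

EXAMPLE 1 (Ratio parameters). If $\theta=\int g\,dF/F(\Pi)$, take $G_\theta=g-\theta$ and $\mathcal M=0$. The choice $g(\lambda)=\cos k\lambda$ gives an autocorrelation. Indicators give the normalized spectral distribution function.

EXAMPLE 2 (Autocovariances). Take $G(\lambda)=\cos k\lambda$ and $\mathcal M_\theta=\theta/2$.

EXAMPLE 3 (Whittle estimation). For a model $\sigma^2k_\vartheta$ with innovation variance $\sigma^2$, take $G_\vartheta=\partial k_\vartheta^{-1}/\partial\vartheta$ and $\mathcal M=0$, as in [16]. The model need not be correct.

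**3. Definition of the relaxed empirical likelihood.** Let $n\ge3$, $N=\lfloor(n-1)/2\rfloor$ and $\lambda_j=2\pi j/n$. Indices run over $\mathbb Z_n=\{j:-n/2<j\le n/2\}$, and $|j-k|$ denotes circular distance. Let $J_l$ be the half-open arc of length $2\pi/n$ centered at $\lambda_l$. Put

$$\xi_j=n^{-1/2}\sum_{t=1}^n(X_t-\mu)e^{-\imath\lambda_j(t-(n+1)/2)},\qquad I_j=|\xi_j|^2,\qquad m_j=\mathrm EI_j .$$

Only $\xi_0$ involves $\mu$. Set $H_j=G(\lambda_j)$ for $1\le|j|\le N$ and $H_j=0$ otherwise, and define

$$Z_j=H_jI_j,\qquad S=\sum_{j=1}^NZ_j-n\mathcal M,\qquad \hat V=\sum_{j=1}^NZ_jZ_j' .$$

For positive definite $W$, write $|v|_W=(v'W^{-1}v)^{1/2}$. For $\epsilon\ge0$, let

$$\ell_n(\theta;\epsilon)=4\sup_t\Big\{\sum_{j=1}^N\log(1+t'Z_j)-nt'\mathcal M-\epsilon\,(t'\hat Vt)^{1/2}\Big\}, \tag{2}$$

where $t$ ranges over vectors with $1+t'Z_j>0$ for all $j$. This is the dual form of minimizing $4\sum(w_j-1-\log w_j)$ subject to $|\sum w_jZ_j-n\mathcal M|_{\hat V}\le\epsilon$. When $\mathcal M=0$, $\ell_n(\theta;0)$ is the FDEL statistic of [16].

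Some relaxation is needed. For the lag-one autocorrelation of a Gaussian AR(1) series with coefficient above $\cos(2\pi/n)$, every $Z_j$ is negative at $\theta_0$. The unrelaxed region then has coverage zero.

3.1. *The amount of relaxation.* Define the weights

$$d_l(W)=\sum_{j\in\mathbb Z_n}(1+|j-l|)^{-2}\sup_{|\lambda-\lambda_l|\le3\pi/n}|H_j-G(\lambda)|_W \tag{3}$$

and the matrix

$$\hat\Gamma=\sum_{1\le j\ne k\le N}(j-k)^{-2}H_jH_k'\operatorname{Re}(\xi_j^2\bar\xi_k^2).$$

We use three diagnostics and their sum:

$$\hat\delta=\max_j|Z_j|_{\hat V},\qquad \hat b=\sum_{l\in\mathbb Z_n}d_l(\hat V)I_l,\qquad \hat\rho=|\operatorname{tr}(\hat V^{-1}\hat\Gamma)|,\qquad \hat\Delta=\hat\delta+\hat b+\hat\rho .$$

The first detects a dominant ordinate, the second bounds spectral leakage, and the third detects correlation between nearby ordinates. Centering time in $\xi_j$ makes the covariances of the $\xi_j$ real, which is what allows $\hat\Gamma$ to estimate their squares.

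Fix $\gamma\in(0,1)$ and let $\varphi(y)=y+y^{1/16}$. For $c>0$, define

$$\mathcal C_n(c)=\{\theta:\ell_n(\theta;c\varphi(\hat\Delta))\le\chi^2_{r,1-\gamma}\},\qquad \mathcal S_n(c)=\{\theta:|S|_{\hat V}\le c(1+\hat b)\}.$$

Values of $\theta$ at which $\hat V$ is singular are included in both sets. The first is the main region. The second is a cruder one, used for non-Gaussian series in finite samples.

**4. Main results: coverage.**

4.1. *Assumptions.* Let $X$ be the centered data vector and $\Sigma_n$ its covariance matrix. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

ASSUMPTION A.1. Either $\mu$ is known, or the term $l=0$ is omitted from $\hat b$ and $F(J_0)\le L\,F(J_1)$ for a constant $L$.

ASSUMPTION A.2. For some $\kappa$, all symmetric matrices $A$, all vectors $a$ with $a'\Sigma_na=1$ and all $\eta>0$,

$$\operatorname{Var}(X'AX)\le\kappa\|\Sigma_n^{1/2}A\Sigma_n^{1/2}\|_2^2,\qquad P(|a'X|\le\eta)\le\kappa\eta .$$

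ASSUMPTION A.3. $X_t=\mu+\sum_{k\in\mathbb Z}\psi_k\varepsilon_{t-k}$, where $\sum\psi_k^2<\infty$ and the $\varepsilon_t$ are i.i.d. with mean 0, variance 1 and $\mathrm E\varepsilon_t^4<\infty$. The function $G=G_{\theta_0}$ is Riemann integrable, $\int GG'f$ is nonsingular and $\mathcal M=0$.

If $f(\lambda)\sim C|\lambda|^{-\alpha}$ at zero, the inequality in A.1 holds for large $n$ whenever $L>2/(3^{1-\alpha}-1)$. Some such condition is necessary when $\mu$ is unknown. Adding one independent Gaussian variable to every $X_t$ puts an arbitrary atom at frequency zero and leaves every location-invariant region unchanged.

Every Gaussian process satisfies A.2 with $\kappa=2$. A linear process satisfies it, with $\kappa$ independent of the filter, if its innovations have a finite fourth moment and a bounded density. Indeed, a unit linear combination of independent variables with densities at most $B$ has density at most $\sqrt2B$ [22].

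Nonlinear examples are filters of $\sigma_t\zeta_t$, where $\{\zeta_t\}$ is Gaussian white noise independent of the stationary sequence $\{\sigma_t\}$. Conditioning on $\{\sigma_t\}$ gives A.2 if $\sigma_t$ is bounded away from zero and infinity and $\sigma_t^2$ has a bounded spectral density.

4.2. *Finite samples.*

THEOREM 1. *Suppose* (1) *and* A.1 *hold.*

(i) *There is a constant $c_0$, depending only on $r$, $\gamma$ and $L$, such that*

$$P\{\theta_0\in\mathcal C_n(c)\}\ge1-\gamma$$

*for all $c\ge c_0$, all $n\ge3$, all $G$ and all stationary Gaussian processes.*

(ii) *There is a constant $c_1$, depending only on $r$, $\gamma$, $L$ and $\kappa$, such that $P\{\theta_0\in\mathcal S_n(c)\}\ge1-\gamma$ for all $c\ge c_1$, all $n\ge3$, all $G$ and all stationary processes satisfying* A.2.

Neither part requires $\mathcal M=0$, and $L$ plays no role when the mean is known. Any sequence $c=c_n\to\infty$ gives validity beyond a sample size that depends only on the constants listed.

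4.3. *Linear processes and Wilks' theorem.* Let $d_l^\circ$ be defined as in (3), with the Euclidean norm and with $G(\lambda_j)$ in place of $H_j$ for every $j$. Put

$$b_n^\circ=\sum_ld^\circ_lm_l,\qquad U(n)=\sum_{|u|<n}\Big(\int_\Pi|G(\lambda)|f(\lambda)\cos(u\lambda)\,d\lambda\Big)^2 .$$

THEOREM 2. *Suppose* (1) *and* A.3 *hold.*

(i) *If* A.1 *holds for all large $n$ and $c\ge c_0$, then $\liminf_nP\{\theta_0\in\mathcal C_n(c)\}\ge1-\gamma$.*

(ii) *Suppose that $b_n^\circ=o(n^{1/2})$. Suppose also that either $\int|G|^2f^2<\infty$, or $r=1$ and $U$ is slowly varying. Then, for fixed $c$ and whether or not the mean is known,*

$$\ell_n(\theta_0;c\varphi(\hat\Delta))=\ell_n(\theta_0;0)+o_p(1)\xrightarrow{d}\chi^2_r .$$

(iii) *The condition $b_n^\circ=o(n^{1/2})$ holds if each component of $G$ satisfies one of the following:*

- (a) *it is Hölder continuous of order greater than $1/2$;*
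- (b) *it has bounded variation, and $f\in L^2$;*
- (c) *its derivative is $O(|\lambda|^{\beta-1})$ and $f(\lambda)=O(|\lambda|^{-\alpha})$, where $0\le\beta\le1$, $0\le\alpha<1$ and $\alpha-\beta<1/2$.*

Parts (ii) and (iii) contain Theorem 1(i) of [16]. For autocorrelations, they give Wilks' theorem whenever the variance in Bartlett's formula is finite. Slow variation also covers the boundary $\alpha=1/2$ of the usual long-memory models, where $U(n)$ grows like $\log n$.

**5. Length of the regions.** Consider Example 1 with $r=1$ and an even Lipschitz function $g$. Put $G=g-\theta_0$ and

$$\sigma_n^2=\sum_{l\in\mathbb Z_n}\Big(\int_{J_l}|G|f\Big)^2 .$$

Call $f$ *doubling* if $\int_{2J}f\le C\int_Jf$ for all arcs $J$, where $2J$ is the concentric arc of twice the length.

THEOREM 3. *Suppose* A.3 *holds and $c$ is fixed.*

(i) *The sets $\mathcal C_n(c)$ and $\mathcal S_n(c)$ lie within $O_p(\sigma_n)$ of $\theta_0$.*

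(ii) *If $\int G^2f^2<\infty$, then*

$$n^{1/2}\operatorname{diam}\mathcal C_n(c)\xrightarrow{p}2\Big(4\pi\chi^2_{1,1-\gamma}\int G^2f^2\Big)^{1/2}\Big/\int f .$$

(iii) *Let the process be Gaussian, let $f$ be doubling and let $\gamma<1/2$. There is a constant $k>0$ with the following property for all $n$. If a confidence set has coverage at least $1-\gamma$ for every Gaussian process with spectral density between $f/2$ and $3f/2$, then under $f$ its diameter is at least $k\sigma_n$ with probability at least $(1-2\gamma)/2$.*

The limit in (ii) is the length given by Bartlett's formula. By (iii), knowing $f$ to within a constant factor would not improve the rate in (i).

For example, let $f$ be comparable to $\prod_i|\lambda-\omega_i|^{-\alpha_i}$ with distinct $\omega_i$ and all $\alpha_i<1$. Such a density is doubling. Let $\alpha$ be the largest exponent at a point where $G(\omega_i)\ne0$. Then $\sigma_n$ has order $n^{-1/2}$, $(n^{-1}\log n)^{1/2}$ or $n^{\alpha-1}$, according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$. The regions attain these rates without locating the poles or estimating their exponents.

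**6. A confidence band for the spectral distribution.** Asymptotic bands go back to Grenander and Rosenblatt [9]. The next result is a finite-sample version, whose width estimates the same quantity.

THEOREM 4. *There is a constant $c_2$, depending only on $\gamma$, such that for every $n\ge3$ and every stationary Gaussian process with known mean,*

$$P\Big\{\sup_{0\le\omega\le\pi}\Big|\frac1n\sum_{|\lambda_j|\le\omega}I_j-F([-\omega,\omega])\Big|\le\frac{c_2}n\Big(\sum_{j\in\mathbb Z_n}I_j^2\Big)^{1/2}\Big\}\ge1-\gamma .$$

**7. Conclusions.** The periodogram contains enough information to bound the error of its own chi-square calibration. One region can therefore be valid for all spectra and still agree with the FDEL in regular problems.

The results have limits. The constants have not been evaluated and the exponent $1/16$ has not been optimized, so a numerically useful calibration remains to be found. Outside Theorem 2(ii), we claim only conservative coverage. For non-Gaussian series, finite-sample validity is proved for $\mathcal S_n$ but not for $\mathcal C_n$. We do not address Bartlett correction.

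**8. Proofs.** We write $u\lesssim v$ for $u\le Cv$. In Lemmas 1–5 and in the proofs of Theorems 1 and 4, $C$ depends at most on $r$, $L$ and $\kappa$. Elsewhere it may also depend on the fixed process, $G$, $c$ and $\gamma$.

Let

$$a_j(\lambda)=\frac{\sin\{n(\lambda-\lambda_j)/2\}}{n\sin\{(\lambda-\lambda_j)/2\}} .$$

The spectral representation gives $R_{jk}\equiv\mathrm E\xi_j\bar\xi_k=n\int a_ja_k\,dF$, which is real. We have $\sum_ja_j^2=1$. For $\lambda\in J_l$,

$$a_j(\lambda)^2\lesssim(1+|j-l|)^{-2},\qquad a_l(\lambda)^2\ge4/\pi^2 . \tag{4}$$

In particular, $nF(J_l)\lesssim m_l$.

LEMMA 1. *Let $h\ge0$ be bounded and even, and let $h_j\ge0$ for $j\in\mathbb Z_n$. Put $d\nu=h\,dF$, $\nu_l=n\nu(J_l)$ and*

$$\Omega_{jk}=(h_jh_k)^{1/2}R_{jk},\qquad T_{jk}=n\int a_ja_k\,d\nu,\qquad \Lambda=n\int\sum_j|h_j-h|\,a_j^2\,dF .$$

*Then, for $K\ge1$:*

(i) $\|T\|\lesssim\max_l\nu_l$, $\ \|T\|_2^2\lesssim\sum_l\nu_l^2$, *and* $\sum_{|j-k|>K}T_{jk}^2\lesssim K^{-1}\sum_l\nu_l^2$;

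(ii) $\|\Omega-T\|_2\le2(\|T\|\Lambda)^{1/2}+\Lambda$.

PROOF. The matrix $T$ represents the Toeplitz matrix $T^\circ=(\hat\nu(s-t))$ in a unitary Fourier basis, where $\hat\nu(u)=\int e^{\imath u\lambda}d\nu$. For $p(\lambda)=\sum_{t=1}^nv_te^{\imath t\lambda}$,

$$\sum_l\sup_{J_l}|p|^2\le\frac n{2\pi}\int|p|^2+2\int|pp'|\lesssim n|v|^2 .$$

Hence $\int|p|^2d\nu\lesssim|v|^2\max_l\nu_l$, which is the first bound. The decay of the Fejér kernel gives

$$\sum_{|u|<n}\hat\nu(u)^2\le2\sum_{|u|<2n}\Big(1-\frac{|u|}{2n}\Big)\hat\nu(u)^2\lesssim\frac1n\sum_{l,l'}\frac{\nu_l\nu_{l'}}{(1+|l-l'|)^2}\lesssim\frac1n\sum_l\nu_l^2 . \tag{5}$$

This bounds the squared norm of each row of $T^\circ$, and the second bound follows.

Let $\mathsf S$ be the cyclic shift. The matrix $T^\circ-\mathsf S^\tau T^\circ\mathsf S^{-\tau}$ is supported on $\tau$ rows and $\tau$ columns. By (5),

$$\sum_{j,k}T_{jk}^2\,|1-e^{\imath\tau(\lambda_j-\lambda_k)}|^2=\|T^\circ-\mathsf S^\tau T^\circ\mathsf S^{-\tau}\|_2^2\lesssim\frac\tau n\sum_l\nu_l^2 .$$

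Average over $0\le\tau<\lceil n/K\rceil$. The average weight on $T_{jk}^2$ is at least $2-K/|j-k|$, which exceeds 1 when $|j-k|>K$. This proves (i).

For (ii), $\Omega$ and $T$ are the Gram matrices in $L^2(F)$ of the functions $(nh_j)^{1/2}a_j$ and $(nh)^{1/2}a_j$. Since $(h_j^{1/2}-h^{1/2})^2\le|h_j-h|$, the squared distances between corresponding functions sum to at most $\Lambda$. Expanding the Gram matrix gives (ii). $\square$

*Standardization.* Evaluate everything at $\theta_0$ and let $V=\sum_{j=1}^NH_jH_j'm_j^2$. If $V$ is singular, then $\hat V$ is almost surely singular and both regions cover $\theta_0$. Otherwise multiply $G$ and $\mathcal M$ by $V^{-1/2}$. This changes neither region, so we may assume that $V$ is the identity matrix $\mathbf I$.

Put $h=|G|$, $h_j=|H_j|$ and $d_l=d_l(\mathbf I)$, so that $\sum_{j=1}^Nh_j^2m_j^2=r$. Define

$$\delta=\max_jh_jm_j,\qquad b=\sum_ld_lm_l,\qquad \rho=\sum_{1\le j\ne k\le N}\frac{\Omega_{jk}^2}{(j-k)^2},\qquad x=\delta+b,\qquad \Delta=x+\rho .$$

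Note that $\rho\lesssim1$. Let $j^*$ attain the maximum in $\delta$, and put

$$D=h_{j^*}I_{j^*}+\sum_ld_lI_l,$$

so that $\mathrm ED=x$. Under the second alternative in A.1, the term $l=0$ is omitted from $b$ and $D$.

LEMMA 2. *Under* A.1, *$|\mathrm ES|\lesssim b$, $\|\Omega\|\lesssim x$ and $\|\Omega\|_2\lesssim1+b$. If $x\le1$, then*

$$\sum_{|j-k|>K}\Omega_{jk}^2\lesssim K^{-1}+x^2 . \tag{6}$$

*Each coordinate of $\sum_{j=1}^NZ_j$ equals $X'AX$ for a symmetric circulant $A$. The operator and Hilbert–Schmidt norms of $\Sigma_n^{1/2}A\Sigma_n^{1/2}$ are at most those of $\Omega$.*

PROOF. By (1),

$$\mathrm ES=\frac n2\int\sum_j(H_j-G)a_j^2\,dF .$$

By (4), both $|\mathrm ES|$ and $\Lambda$ are at most a constant times $\sum_ld_l\,nF(J_l)$. This sum is $\lesssim b$. When $l=0$ is omitted from $b$, use $F(J_0)\le LF(J_1)$ and $d_0\le4d_1$; the latter holds because $G$ is even.

Also $\nu_l\le(h_l+d_l)\,nF(J_l)$. Therefore $\max\nu_l\lesssim x$ and $\sum\nu_l^2\lesssim(1+b)^2$, and Lemma 1 gives the bounds on $\Omega$.

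Finally, $\Sigma_n^{1/2}A\Sigma_n^{1/2}$ has the form $B^*EB$, where $BB^*=\Omega$ and $E$ is diagonal with entries of modulus at most 1. $\square$

LEMMA 3. *Under* A.1 *and* A.2, *$\mathrm E|S|^2\lesssim(1+b)^2$. For $0<\eta<1$, outside an event of probability $O(\eta^{1/2})$,*

$$|S|\le\frac{1+b}\eta,\qquad \frac{\eta^2}2\mathbf I\le\hat V\le\frac1\eta\mathbf I,\qquad \sum_ld_lI_l\ge\frac{\eta b}2,\qquad D\ge\frac{\eta x}2 .$$

PROOF. Lemma 2 and A.2 give the moment bound. They also give $\mathrm EI_j^2\lesssim m_j^2$, so $\mathrm E\operatorname{tr}\hat V\lesssim1$. The two upper bounds follow from Markov's inequality.

One of the real and imaginary parts of $\xi_j$ has variance at least $m_j/2$. Hence $P(I_j<\eta m_j)\lesssim\eta^{1/2}$. Let $\mathcal J=\{j:I_j<\eta m_j\}$. For any deterministic weights $e_j\ge0$, Markov's inequality gives

$$P\Big(\sum_{j\in\mathcal J}e_j>\frac12\sum_je_j\Big)\lesssim\eta^{1/2}. \tag{7}$$

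This proves the lower bounds on $\sum d_lI_l$ and $D$. In the same way, $\sum_{j\in\mathcal J,\,1\le j\le N}h_j^2m_j^2\le1/2$ outside an event of probability $O(\eta^{1/2})$. In that case

$$\hat V\ge\eta^2\Big(\mathbf I-\sum_{j\in\mathcal J,\,1\le j\le N}H_jH_j'm_j^2\Big)\ge\frac{\eta^2}2\mathbf I .\qquad\square$$

LEMMA 4. *Suppose* A.1 *holds and the process is Gaussian. There is $x_1>0$, depending only on $r$ and $L$, such that for $x\le x_1$:*

(i) *outside an event of probability $O(x)$, $\ \|\hat V-2\mathbf I\|+|\hat\rho-\rho|\lesssim x^{1/2}$;*

(ii) $\sup_y|P(|S|\le y)-P(\chi_r\le y)|\lesssim\Delta^{1/6}$.

PROOF. Every entry of $\Omega$ is at most $\delta$ in absolute value. There are $O(K)$ indices $j$ for which $j$ and $-j$ are within circular distance $K$. Taking $K=1/x$ in (6) gives

$$\sum_{j=1}^N\Omega_{j,-j}^2\lesssim K\delta^2+K^{-1}+x^2\lesssim x . \tag{8}$$

Wick's formula gives

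$$\mathrm E\,\xi_j^2\bar\xi_k^2=2R_{jk}^2+R_{j,-j}R_{k,-k}.$$

With $j=k$, this and (8) show that $\mathrm E\hat V=2\mathbf I+O(x)$.

Next, $0\le h_jh_k-H_j'H_k\le2h_j|H_j-H_k|$ and $R_{jk}^2\le m_jm_k$. Replacing $H_j'H_k$ by $h_jh_k$ in the term of $\mathrm E\operatorname{tr}\hat\Gamma$ that involves $R_{jk}^2$ therefore costs $O(\delta b)$. The other term is controlled by (8). Thus $\mathrm E\operatorname{tr}\hat\Gamma=2\rho+O(x)$.

Put $\zeta_j=h_j^{1/2}\xi_j$. The covariance matrix of their real and imaginary parts has norm $O(x)$, by Lemma 2. Each entry of $\hat V$ or $\hat\Gamma$ has the form

$$\sum_{j,k}w_{jk}\operatorname{Re}(\zeta_j^2\bar\zeta_k^2),\qquad |w_{jk}|\lesssim(1+|j-k|)^{-2}.$$

Its squared gradient is $\lesssim\sum_j|\zeta_j|^6$, whose mean is $\lesssim\sum_j(h_jm_j)^3\lesssim\delta$. By the Gaussian Poincaré inequality, each entry has variance $O(x^2)$. Part (i) follows from Chebyshev's inequality and $\|\hat\Gamma\|\lesssim\operatorname{tr}\hat V$.

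For (ii) we may assume that $\Delta\le1$. Since $\operatorname{Cov}(I_j,I_k)=R_{jk}^2+R_{j,-k}^2$,

$$\|\operatorname{Cov}(S)-\mathbf I\|\le\sum_{1\le j\ne k\le N}\Omega_{jk}^2+\sum_{1\le j,k\le N}\Omega_{j,-k}^2\lesssim K^2\rho+K^2\delta^2+K^{-1}+x^2 .$$

Here we split both sums at circular distance $K$ and used (6). The choice $K=\Delta^{-1/3}$ gives the bound $O(\Delta^{1/3})$.

Write the coordinates of $S-\mathrm ES$ as $Y'K_aY-\operatorname{tr}K_a$, with $Y$ standard Gaussian and $K_a$ symmetric. The Malliavin–Stein bound of [17], applied to quadratic forms, states that the Wasserstein distance from this vector to $\mathcal N(0,\mathbf I)$ is at most a constant times

$$\Big\{\sum_{a,a'}\mathrm E\big(\mathbf I_{aa'}-2Y'K_aK_{a'}Y\big)^2\Big\}^{1/2}.$$

The variable $2Y'K_aK_{a'}Y$ has mean $\operatorname{Cov}(S)_{aa'}$. By Lemma 2, its variance is $\lesssim\|K_a\|^2\|K_{a'}\|_2^2\lesssim x^2$. Including the bias $O(b)$, the Wasserstein distance from $S$ to $\mathcal N(0,\mathbf I)$ is $O(\Delta^{1/3})$. Since $\chi_r$ has a bounded density, (ii) follows. $\square$

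Put $z=(\chi^2_{r,1-\gamma}/2)^{1/2}$.

LEMMA 5. *Suppose $\hat V$ is nonsingular.*

(i) *If $\epsilon\ge8z^2\hat\delta$ and $|S|_{\hat V}\le z+\epsilon/2$, then $\ell_n(\theta;\epsilon)\le2z^2$.*

(ii) $\ell_n(\theta;\epsilon)\ge2(|S|_{\hat V}-\epsilon)-1$.

(iii) *If $\hat\delta,\epsilon\to0$ while $|S|_{\hat V}$ stays bounded, then $\ell_n(\theta;\epsilon)=2|S|_{\hat V}^2+o(1)$.*

PROOF. Let $s=|S|_{\hat V}-\epsilon$ and $\tau=(t'\hat Vt)^{1/2}$. Then $|t'Z_j|\le\hat\delta\tau$, and $\hat\delta\le1$. The inequality $\log(1+y)\le y-y^2/\{2(1+|y|)\}$ bounds the objective in (2) by

$$s\tau-\frac{\tau^2}{2(1+\hat\delta\tau)} .$$

If $s\le0$, then $\ell_n=0$. If $s>0$ and $s\hat\delta\le1/4$, this bound is positive only for $\tau<4s$. Hence

$$\ell_n\le2s^2(1+4s\hat\delta)\le2(s+2s^2\hat\delta)^2 . \tag{9}$$

Under the hypotheses of (i), $s>0$ implies $s\le z-\epsilon/2$ and $\epsilon<2z$. Then $s\hat\delta\le1/4$ and $2s^2\hat\delta\le\epsilon/4$, so (9) proves (i).

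Now take $t$ proportional to $\hat V^{-1}S$. Since $\log(1+y)\ge y-y^2/2-|y|^3$ for $|y|\le1/2$, the objective is at least $s\tau-\tau^2/2-\hat\delta\tau^3$ whenever $\hat\delta\tau\le1/2$. Taking $\tau=1/2$ proves (ii). Taking $\tau=\max(s,0)$ and using (9) proves (iii). $\square$

PROOF OF THEOREM 1. On the event in Lemma 3,

$$|S|_{\hat V}\le2\eta^{-2}(1+b),\qquad \hat b\ge\eta^{3/2}b/2 .$$

Choosing $\eta$ small in terms of $\gamma$ proves (ii).

For (i), let $Y=D/\|\hat V\|^{1/2}+\hat\rho$, so that $Y\le\hat\Delta$. By Lemma 5(i), it suffices to show that for all large $c$,

$$P\{|S|_{\hat V}\le z+c\varphi(Y)/2\}\ge1-\gamma . \tag{10}$$

Suppose first that $x\le x_1$. Apply Lemma 4(i), and Lemma 3 with $\eta=x^{1/3}$. Outside an event of probability $O(x^{1/6})$,

$$2^{1/2}|S|_{\hat V}\le(1+Cx^{1/2})|S|,\qquad Y\gtrsim x^{4/3}+(\rho-Cx^{1/2})_+\gtrsim\Delta^{8/3}.$$

For the last inequality, note that $\rho\ge2Cx^{1/2}$ implies $\rho\gtrsim\Delta$, and that otherwise $\Delta\lesssim x^{1/2}$. It follows that $\varphi(Y)\gtrsim\Delta^{1/6}$. Hence there is $k>0$ such that, for large $c$, the event in (10) fails with probability at most

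$$P\{|S|>2^{1/2}z+kc\Delta^{1/6}\}+Cx^{1/6}. \tag{11}$$

We distinguish three cases, choosing first $\Delta_0\le x_1$, then $x_0\le x_1$, and finally $c$.

*Case 1: $\Delta\le\Delta_0$.* There is $k'>0$, depending on $r$ and $\gamma$, with

$$P(\chi_r>2^{1/2}z+y)\le\gamma-k'\min(y,1),\qquad y\ge0 .$$

By Lemma 4(ii), the bound (11) is at most

$$\gamma-k'\min(kc\Delta^{1/6},1)+C'\Delta^{1/6}.$$

This is at most $\gamma$ if $C'\Delta_0^{1/6}\le k'$ and $kk'c\ge C'$.

*Case 2: $\Delta>\Delta_0$ and $x\le x_0$.* Choose $x_0$ with $Cx_0^{1/6}\le\gamma/2$. Since $\mathrm E|S|^2\lesssim1$, the first term in (11) is at most $\gamma/2$ for large $c$.

*Case 3: $x>x_0$.* Here $1+b\le(1+1/x_0)x$. Lemma 3, with $\eta$ small in terms of $\gamma$, gives for large $c$

$$P\{|S|_{\hat V}\le(c/4)D/\|\hat V\|^{1/2}\}\ge1-\gamma, \tag{12}$$

which implies (10).

All these choices can be made uniformly for $\gamma$ in a compact subset of $(0,1)$. We take $c_0$ large enough that they work at every level in $[\gamma,(1+\gamma)/2]$. $\square$

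LEMMA 6. *Suppose* A.1 *and* A.3 *hold. Before standardization, $V\gtrsim n\mathbf I$. After it, let*

$$W_n=\big(S/(1+b),\ \hat V,\ \hat\Gamma,\ D/(1+b)\big),$$

*and let $W_n^*$ be the same vector computed with Gaussian innovations. Both sequences are tight, and along any subsequence they have the same weak limits.*

PROOF. The measures $n^{-1}\sum_jm_j\delta_{\lambda_j}$ converge weakly to $F$, which is absolutely continuous. Hence, uniformly over unit vectors $t$,

$$\frac{t'Vt}n\ge\Big(\frac1n\sum_{j=1}^N|t'H_j|m_j\Big)^2\longrightarrow\Big(\frac12\int|t'G|f\Big)^2>0 .$$

Thus $V\gtrsim n\mathbf I$, and after standardization $G$, $h_j$ and $d_l$ are uniformly $O(n^{-1/2})$. Tightness follows from Lemma 2 and the fourth moment assumption.

We use an elementary fact. If $y_s\ge0$, $\sum_sy_s^2\lesssim1$ and $|y_{s+1}-y_s|\le e$, then

$$\max_sy_s\lesssim e^{1/3}. \tag{13}$$

Indeed, a term of size $y$ forces at least $y/(2e)$ terms to be of size at least $y/2$.

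*The quadratic form.* Let $\Psi=(\psi_{t-s})_{1\le t\le n,\,s\in\mathbb Z}$, with columns $\beta_s$. A coordinate of $S$ equals $\varepsilon'K\varepsilon$, where $K=\Psi'A\Psi$ and $A$ is circulant with $\|A\|\lesssim n^{-1/2}$. By Lemma 2, $\|K\|_2\lesssim1+b$.

Let $k_s=|\Psi'A\beta_s|$ be the norm of column $s$ of $K$. The vectors $\beta_{s+1}$ and $\mathsf S\beta_s$ differ in one bounded coordinate, and $A$ commutes with $\mathsf S$. By stationarity, $|\Psi'\mathsf Sv|$ and $|\Psi'v|$ differ by $O(|v|)$. Hence $|k_{s+1}-k_s|\lesssim n^{-1/2}$, and (13) gives

$$\max_sk_s/(1+b)\to0 . \tag{14}$$

Next, $K_{ss}=\beta_s'A\beta_s$. Fix $q$. For $q\le s\le n-q$, the vector $\beta_s$ is within $o_q(1)$ of a translate of $(\psi_k)_{|k|<q}$, where $o_q(1)\to0$ as $q\to\infty$. For this truncated filter, the form $n^{1/2}A$ gives a Riemann sum. Its limit is $o_q(1)$ because $\int Gf=0$. For the remaining $s$, use $|K_{ss}|\lesssim n^{-1/2}|\beta_s|^2$, $|\beta_s|\lesssim1$ and

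$$\sum_{s\notin[q,n-q]}|\beta_s|^2\lesssim q+n\,o_q(1).$$

Letting $n\to\infty$ and then $q\to\infty$ gives

$$\sum_sK_{ss}^2\to0 . \tag{15}$$

*The other statistics.* Each remaining coordinate of $W_n$ is the real part of a sum $\sum_ac_a\prod_i\zeta_{ai}$ with $\sum|c_a|\lesssim1$. Each product has two or four factors, of the form $\xi_j/m_j^{1/2}$ or its conjugate. Terms that involve an index with $m_j<n^{-3/4}$ have total weight $O(n^{-1/4})$ and may be discarded.

Write each remaining factor as $\sum_su_{ai,s}\varepsilon_s$, so that $\sum_s|u_{ai,s}|^2=1$. The moduli of consecutive coefficients differ by $O((nm_j)^{-1/2})=O(n^{-1/8})$. By (13), all coefficients are bounded by some $\iota_n\to0$. Let $v_s^2$ be the sum of $|c_a||u_{ai,s}|^2$ over all coordinates, terms and factors. Then $\sum v_s^2\lesssim1$ and $\max v_s\lesssim\iota_n$.

*Truncation.* Replace the innovations by truncated and restandardized versions, at $L^4$ distance $e$ from the original ones. By Rosenthal's inequality, each factor $\zeta_{ai}$ changes by $O(e)$ in $L^4$. The mean of $\varepsilon'K\varepsilon$ is unchanged, and the form changes by $O(e\|K\|_2)$ in $L^2$. So $W_n$ changes by $O(e)$ in $L^1$, uniformly in $n$, and we may assume that the innovations are bounded.

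*Replacement.* Let $\phi$ be bounded, with bounded derivatives of orders one to three. Replace the $\varepsilon_s$ by Gaussian variables one at a time. At every intermediate stage, and in every fixed $L^p$ norm, the first three derivatives in $\varepsilon_s$ satisfy the following bounds:

- for the sums of products, $O(v_s)$, $O(v_s^2)$ and $O(\iota_nv_s^2)$;
- for $\varepsilon'K\varepsilon$, $O(k_s)$, $2|K_{ss}|$ and $0$.

Put $w_s=v_s+\sum k_s/(1+b)$, the sum being over the coordinates of $S$. The first two moments of the innovations match, so Taylor's formula gives

$$|\mathrm E\phi(W_n)-\mathrm E\phi(W_n^*)|\lesssim\sum_s\Big\{w_s^3+w_s\sum|K_{ss}|+\iota_nv_s^2\Big\}+o(1),$$

where the inner sum is again over coordinates. Since $\sum w_s^2\lesssim1$, this tends to zero by (14), (15) and the Cauchy–Schwarz inequality. $\square$

PROOF OF THEOREM 2. (i) Pass to a subsequence along which $b$ converges in $[0,\infty]$ and $W_n$, $W_n^*$ have a common weak limit. By Lemma 3 for the Gaussian process, the limit of $\hat V$ is almost surely nonsingular.

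Suppose $b$ has a finite limit. Take $\gamma'\in(\gamma,(1+\gamma)/2]$, with corresponding $z'<z$. By (10) for the Gaussian process, the closed event $\{|S|_{\hat V}\le z'+c\varphi(Y)/2\}$ has probability at least $1-\gamma'$ under the limit law. It is contained in the open event $\{|S|_{\hat V}<z+c\varphi(Y)/2\}$. The portmanteau theorem and Lemma 5(i) give limiting coverage at least $1-\gamma'$. Now let $\gamma'\downarrow\gamma$.

If $b\to\infty$, apply the same argument to (12), which is unchanged when $S$ and $D$ are divided by $1+b$. The limit of $D/(1+b)$ is almost surely positive by Lemma 3. So the closed event in (12) lies almost surely in the open event with $c/2$ in place of $c/4$.

(ii) Include $l=0$ in $b$, so that the preceding lemmas apply without a condition on $F(J_0)$. We first show that $\Delta\to0$.

Work with the unstandardized $G$. Apply Lemma 1 with $h=|G|$ and $h_j=|G(\lambda_j)|$ for all $j$, so that $\Lambda\lesssim b_n^\circ$. Under either hypothesis, $U$ is slowly varying and bounded away from zero. Splitting sums at $|u|=en$ and letting $e\to0$ gives

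$$\sum_{|u|<n}|u|\hat\nu(u)^2=o(nU(n)),\qquad \|T\|\le\sum_{|u|<n}|\hat\nu(u)|=o\big((nU(n))^{1/2}\big).$$

The first relation shows that $\|T\|_2^2\sim nU(n)$. It also shows that $T^\circ$ is within squared Hilbert–Schmidt distance $o(nU(n))$ of the circulant that agrees with it at lags up to $n/2$. Circulants are diagonal in the Fourier basis. Lemma 1(ii) therefore yields

$$\sum_jh_j^2m_j^2\sim nU(n),\qquad \max_jh_j^2m_j^2+\sum_{j\ne k}\Omega_{jk}^2=o(nU(n)). \tag{16}$$

The weights $H_j$ differ from $G(\lambda_j)$ only at $j=0$ and $j=n/2$. Consequently the unstandardized leakage satisfies

$$\sum_ld_lm_l\lesssim b_n^\circ+\max_lh_lm_l . \tag{17}$$

The smallest eigenvalue of $V$ is of order $nU(n)$. This follows from (16) if $r=1$, and from Lemma 6 if $U$ is bounded. Hence $\delta$, $b$ and $\rho$ tend to zero after standardization.

Lemmas 4 and 6 now give $|S|\xrightarrow{d}\chi_r$, $\hat V\xrightarrow{p}2\mathbf I$ and $\hat\rho\xrightarrow{p}0$. Markov's inequality gives $\hat b\xrightarrow{p}0$. The variables $(I_j/m_j)^2$ are uniformly integrable, by the truncation step in Lemma 6. So for each $e>0$,

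$$P\Big(\max_jh_jI_j>e\Big)\le e^{-2}\sum_{j=1}^Nh_j^2m_j^2\,\mathrm E\big[(I_j/m_j)^2;\ I_j/m_j>e/\delta\big]\to0 .$$

Thus $\hat\Delta\xrightarrow{p}0$, and Lemma 5(iii) completes the proof.

(iii) We may treat the components separately. In case (a), with Hölder exponent $a\le1$, we have $d_l^\circ\lesssim n^{-a}\log n$. Also $\sum m_l=nF(\Pi)$, which gives the claim.

In case (b), $d_l^\circ\lesssim\int(1+n|\lambda-\lambda_l|)^{-1}|dG(\lambda)|$. Hence, for any $K$,

$$b_n^\circ\lesssim K\max_lm_l+K^{-1/2}\Big(\sum_lm_l^2\Big)^{1/2}.$$

The argument leading to (16), applied with $h\equiv1$, gives $\max m_l=o(n^{1/2})$ and $\sum m_l^2=O(n)$. Let $n\to\infty$ and then $K\to\infty$.

In case (c), the supremum in the definition of $d_l^\circ$ is $\lesssim n^{-\beta}(1+|l|)^{\beta-1}(1+|j-l|)$. By (4), $m_l\lesssim\{n/(1+|l|)\}^\alpha$. Therefore $b_n^\circ\lesssim n^{\max(\alpha-\beta,0)}\log^2n$. $\square$

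PROOF OF THEOREM 3. We do not standardize. For an even Lipschitz function $u$, define $\sigma_n(u)$ and $d_l^u$ by putting $u$ in place of $G$, and let

$$\Xi(u)=\Big(\sum_{j=1}^Nu(\lambda_j)^2I_j^2\Big)^{1/2}+\sum_ld_l^uI_l .$$

This is a seminorm in $u$, and the corresponding $b_n^\circ$ is $O(\log n)$. Lemma 1 with $h=|u|$ gives $\|\Omega\|_2\lesssim n\sigma_n(u)+\log n$. Using (17) and the bias and variance bounds in the proofs of Lemmas 2 and 3, we obtain

$$\mathrm E\,\Xi(u)+\mathrm E\Big|\sum_{j=1}^Nu(\lambda_j)I_j-\frac n2\int uf\Big|\lesssim n\sigma_n(u)+\log n . \tag{18}$$

Now $\sigma_n=\sigma_n(G)\gtrsim n^{-1/2}$, while $\sigma_n(1)\to0$ because $F$ has no atoms. Thus

$$\Xi(G)+|S(\theta_0)|=O_p(n\sigma_n),\qquad \Xi(1)=o_p(n),\qquad \frac1n\sum_{j=1}^NI_j\xrightarrow{p}\frac12\int f .$$

(i) The diagnostics $\hat\delta$ and $\hat\rho$ are bounded by constants. By Lemma 5(ii), every $\theta$ in either region satisfies

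$$|S(\theta)|\lesssim\Xi(g-\theta)\le\Xi(G)+|\theta-\theta_0|\,\Xi(1).$$

Since $S(\theta)=S(\theta_0)-(\theta-\theta_0)\sum_{j=1}^NI_j$, part (i) follows.

(ii) Here $\sigma_n=O(n^{-1/2})$, by (16) and (17), so we may restrict attention to $|\theta-\theta_0|\le Cn^{-1/2}$. On this set $\Xi(\theta-\theta_0)=o_p(n^{1/2})$ uniformly. The proof of Theorem 2(ii) then shows that, uniformly in $\theta$,

$$\hat\Delta\xrightarrow{p}0,\qquad \hat V/n\xrightarrow{p}2\pi\int G^2f^2 .$$

By Lemma 5(iii), the statistic equals $2S(\theta)^2/\hat V+o_p(1)$ uniformly. Solving for $\theta$ gives the stated diameter.

(iii) Let $q_l=\int_{J_l}|G|f$. For $0<e\le1/2$, define $w=e\operatorname{sign}(G)\,q_l/\sigma_n$ on $J_l$, and let $f_1=(1+w)f$. The function $w$ is even almost everywhere, $|w|\le e$, and $\int Gf_1=e\sigma_n$. The parameter values under $f$ and $f_1$ therefore differ by at least $2e\sigma_n/(3\int f)$.

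Let $\Sigma_{n,1}$ be the covariance matrix under $f_1$. The matrix $\Sigma_n^{-1/2}(\Sigma_{n,1}-\Sigma_n)\Sigma_n^{-1/2}$ is unitarily equivalent to the compression of multiplication by $w$ to the span of $e^{\imath t\lambda}$, $1\le t\le n$, in $L^2(f)$. Its operator norm is at most $e$. Its squared Hilbert–Schmidt norm is at most $\int w^2\mathcal Kf$, where

$$\mathcal K(\lambda)=\sup_p\frac{|p(\lambda)|^2}{\int|p|^2f}$$

and $p$ ranges over that span.

The Christoffel function estimate for doubling weights [13] states that $\mathcal K(\lambda)\int_{J_l}f\lesssim1$ for $\lambda\in J_l$. Hence

$$\int w^2\mathcal Kf\lesssim e^2\sum_lq_l^2/\sigma_n^2=e^2 .$$

The Kullback–Leibler divergence between the two Gaussian laws is therefore $O(e^2)$, and their total variation distance is $O(e)$. Under $f$, a set with the assumed coverage contains both parameter values with probability at least $1-2\gamma-Ce$. Choose $e$ small. $\square$

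PROOF OF THEOREM 4. Put $s^2=\sum_jm_j^2$. By (4), the bias at $\omega$ is at most a constant times

$$\frac1n\sum_l\frac{m_l}{1+\big|\,|l|-n\omega/(2\pi)\big|}\lesssim\frac sn .$$

For a set of indices $\mathcal I=\{j:a\le|j|\le a'\}$, let $w(\mathcal I)=\sum_{j,k\in\mathcal I}R_{jk}^2$. This set function is superadditive. By Lemma 1 with $h\equiv1$, $w(\mathbb Z_n)\lesssim s^2$.

The Gaussian quadratic form $\sum_{j\in\mathcal I}(I_j-m_j)$ has variance $2w(\mathcal I)$, so its fourth moment is $\lesssim w(\mathcal I)^2$. Móricz's inequality [15] states that if the fourth moment of every block sum is bounded by the square of a superadditive function, then the maximal partial sum obeys the same bound up to an absolute constant. Hence

$$\mathrm E\sup_\omega\Big|\sum_{|\lambda_j|\le\omega}(I_j-m_j)\Big|^4\lesssim s^4 .$$

Finally, (7) with $e_j=m_j^2$ gives $\sum I_j^2\ge\eta^2s^2/2$ outside an event of probability $O(\eta^{1/2})$. Choose $\eta$ small and then $c_2$ large. $\square$
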